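# Breakdown of the hot-electron description of two-dimensional Coulomb glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We have analyzed the steady state of a two-dimensional Coulomb glass in an electric field $E$, keeping the full interaction and the many-electron master equation. We prove that, for every nonzero field, bath temperature $T>0$ and localization length, the site occupation of the infinite system is not a Fermi-Dirac function at any temperature. Its high-energy tail obeys no exponential bound. We also solve samples of fixed size in the limit $T_0/T\to\infty$, where $T_0$ is the Efros-Shklovskii temperature. Long excitations then follow an average of cold Fermi functions with shifted levels. This mimics a temperature $T_{\rm eff}^2=T^2+3E^2\langle X^2\rangle/\pi^2$, where $X$ is the charge displacement along the optimal path. In the same limit the fluctuation-dissipation theorem holds at $T$ for all times, the conductivity is exponentially smaller than the linear conductivity at $T_{\rm eff}$, and no power-law heat balance holds.

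## I. Introduction

A Coulomb glass is a system of electrons that are localized by disorder and repel each other through an unscreened potential. Charge moves by phonon-assisted hops. The competition between the length and the energy of a hop [1], in the presence of the Coulomb gap, leads to the Efros-Shklovskii law [2]

$$\sigma(T,0)\propto\exp\{-(T_0/T)^{1/2}\},\tag{1}$$

with $T_0$ inversely proportional to the localization length $\xi$.

Two pictures are used beyond linear response. In field-effect models the field tilts the energies of the current-carrying sites [3,4]. In the hot-electron model it heats the electrons above the phonon bath [5]. Zhang *et al.* [6] found that experiments favor the first picture at large $T_0/T$ and the second at smaller values. For noninteracting electrons, Marianer and Shklovskii [7] obtained an effective temperature of order $E\xi$. Kinkhabwala *et al.* [8] found numerically one of order $E$ times the hopping length.

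Caravaca, Somoza and Ortuño [9] simulated the interacting system. They reported a Fermi-Dirac (FD) occupation in the Coulomb gap, at a temperature $T_{\rm eff}>T$ that agreed with the fluctuation-dissipation temperature of the slow modes. Their data roughly satisfied

$$\sigma(T,E)=\sigma(T_{\rm eff},0),\tag{2}$$

and they fitted the dissipated power to

$$P=c(\xi)\,(T_{\rm eff}^\alpha-T^\alpha)\,T_{\rm eff}^{\beta-\alpha},\tag{3}$$

with $\alpha=1.99$ and $\beta=5.26$. Extrapolating both relations to large $T_0/T$, they predicted a bistability.

Later simulations also found approximately FD occupations in driven Coulomb glasses [10,11]. On the other hand, Jurić *et al.* [12] showed numerically that an effective temperature can greatly overestimate the hopping mobility of organic solids. Ovadyahu [13] observed that two electronic thermometers disagree in driven indium oxide films. To our knowledge, none of the findings of Ref. [9] has been derived or ruled out analytically for the interacting model.

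In this paper we determine whether these findings become exact in large systems or at low temperatures. Section II defines the model. In Sec. III we prove that the FD law fails in the thermodynamic limit for all values of the parameters. In Sec. IV we obtain the exact distribution of excitations, its effective temperature and the fluctuation-dissipation relation for $T_0/T\to\infty$ at fixed size. Sections V and VI give the corresponding conductivity and power. The conclusions state what remains open.

## II. Model

A square of side $L$ with periodic boundary conditions contains an even number $N=L^2$ of sites. They are placed one after another, each uniformly among the points farther than $a=0.2$ from the earlier ones. There are $N/2$ electrons, with Hamiltonian

$$H=\sum_i\phi_in_i+\sum_{i<j}q_iq_jG(\mathbf r_i-\mathbf r_j),\qquad q_i=n_i-\tfrac12 .\tag{4}$$

The $\phi_i$ are independent and uniform in $[-W/2,W/2]$. The site energy $\epsilon_i=\phi_i+\sum_{j\ne i}q_jG(\mathbf r_i-\mathbf r_j)$ excludes the applied field.

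This is the model of Ref. [9], except that $G$ is the periodic Coulomb potential instead of its minimum-image truncation. Thus $-\nabla^2G=4\pi\delta$ in three dimensions, with periodicity in $x$ and $y$. For $|z|\le L$ we have $G=1/r+O(r^2/L^3)$, and the $k$th derivatives of $G$ are $O(r^{-k-1})$.

An electron hops to an empty site at the rate

$$\Gamma=e^{-2r/\xi}\min\{1,e^{-(\Delta-Ex)/T}\}.\tag{5}$$

Here $\Delta$ is the change of $H$, and $r$ and $x$ are the length and first component of the shortest vector joining the sites. We take $T,E,\xi,W>0$. Each sample has a unique stationary distribution $\pi(n)$. Unless a sample is specified, probabilities include both the disorder and $\pi$. They are invariant under translations and under the transformation $n_i\to1-n_i$, $\phi_i\to-\phi_i$, $x\to-x$, which reverses all site energies.

We need two properties of the positions for large $L$.

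(a) A union of large disjoint squares of total area $\mathcal A$ contains fewer than $\mathcal A/4$ sites with probability at most $e^{-\mathcal A/16}$. Indeed, until that number is reached, each new site falls there with probability at least $\mathcal A/2N$, and the binomial Chernoff bound applies.

(b) Prescribe well separated unit discs in the interior of a disc of radius $R$. With probability at least $e^{-CR^2}$, each contains one site and the large disc contains no others. Indeed, a new site falls in a given vacant unit disc with probability at least $\pi/N$, and in the large disc with probability at most $4R^2/N$. Summing over the labels of the chosen sites gives the bound.

## III. Site occupation

Let $\mathcal N(u)$ be the mean fraction of sites with $\epsilon_i>u$. Let $\mathcal M(u)$ be the mean fraction of sites that have $\epsilon_i>u$ and are occupied. Both functions are monotone and bounded, so every sequence $L\to\infty$ has a subsequence along which they converge for all $u$. Our first result is that *every such limit satisfies*

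$$\mathcal M(u)>e^{-u^{9/10}}\,\mathcal N(u)\quad\text{for arbitrarily large }u.\tag{6}$$

An FD occupation with chemical potential $\mu$ and finite temperature $T_{\rm eff}>0$ would give $\mathcal M(u)\le e^{-(u-\mu)/T_{\rm eff}}\mathcal N(u)$. It is therefore excluded, however weak the field.

In this section $C$ and $c$ denote positive constants that depend only on $T,E,\xi,W$. We will prove that, for all large $u$ and all $L\ge L_0(u)$,

$$\mathcal N(u)\le e^{Cu^{7/8}\ln u}\,\mathcal M(u-3u^{-1/8})+e^{-cu^{2.02}},\tag{7}$$

$$\mathcal N(u)\ge e^{-Cu^2\ln^{10}u}.\tag{8}$$

Both inequalities pass to the limit. If Eq. (6) were false, Eq. (7) would give

$$\mathcal N(u)\le e^{-u^{9/10}/2}\,\mathcal N(u-3u^{-1/8})+e^{-cu^{2.02}}$$

for all large $u$. Iterating from $u$ down to $u/2$ takes at least $cu^{9/8}$ steps. Since $9/10+9/8>2.02$, we would get $\mathcal N(u)\le e^{-cu^{2.02}}$, contradicting Eq. (8). It remains to prove Eqs. (7) and (8).

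*Electrostatic bounds.* Following Onsager [14], we spread each charge $q_i$ into a smooth spherical cloud of radius $a/8$. Let $U$ be the resulting potential in three dimensions. By neutrality it decays exponentially as $|z|\to\infty$. By Newton's theorem, $|U(\mathbf r_i)-\epsilon_i|\le C$. Summing $r^{-3}$ over the sites shows that the second derivatives of $U$ are bounded by $C/(1+|z|)$. Integrating this bound along a path that rises to a height $|\mathbf x-\mathbf y|$ gives

$$|\nabla U(\mathbf x)-\nabla U(\mathbf y)|\le C\ln(2+|\mathbf x-\mathbf y|).\tag{9}$$

Fix $t>0$ and let $\Phi=\min\{1,\max\{0,U-t\}\}$. Let $\Phi_i$ be its average over cloud $i$. Multiplying Poisson's equation by $\Phi$ and integrating, we find

$$I\equiv\int_{t<U<t+1}|\nabla U|^2=2\pi\Big(\sum_{\rm occupied}\Phi_i-\sum_{\rm empty}\Phi_i\Big).\tag{10}$$

Suppose that $t\le U\le t+1$ and $|\nabla U|=g$ at some point. In a ball of radius $\rho\le cg$ around it, the gradient varies by less than $g/10$. On each chord parallel to the gradient and within $\rho/4$ of the center, $\Phi$ rises by at least $c\min\{1,g\rho\}$. The ball therefore contributes to $I$ at least

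$$c\,g\rho^2\min\{1,g\rho\}.\tag{11}$$

Let $w$ be a large constant, with $w>1+|U(\mathbf r_i)-\epsilon_i|$. Call site $i$ exceptional if $|\epsilon_i-t|\ge w$ but its cloud contains a point with $t\le U\le t+1$. At that point $g\ge cw$. We apply Eq. (11) with $\rho=a/4$, so that the balls of different sites are disjoint, and fix $w$ so that each contributes at least $8\pi$. There are then at most $I/8\pi$ exceptional sites.

Every other site has $\Phi_i=1$ if $\epsilon_i>t+w$, and $\Phi_i=0$ if $\epsilon_i\le t-w$. Equation (10) thus gives, for every configuration,

$$\frac{3I}{8\pi}+\#\{i\text{ empty}:\epsilon_i>t+w\}\le\#\{i\text{ occupied}:\epsilon_i>t-w\}.$$

Averaging, we obtain

$$\mathcal N(t+w)\le2\mathcal M(t-w),\tag{12}$$

and the mean of $I$ per unit area is at most $C\mathcal M(t-w)$.

We say that $U$ crosses level $t$ in a ball if it takes both values $t$ and $t+1$ there. If the radius is $S\ge1$, some point then has $t\le U\le t+1$ and $g\ge1/(2S)$. Equation (11) with $\rho=c/S$ gives a contribution $cS^{-5}$ to $I$. For a given ball centered on the plane, Markov's inequality yields

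$$\Pr(U\text{ crosses level }t)\le CS^7\mathcal M(t-w).\tag{13}$$

*Rearrangements near a high empty site.* Let $\mathcal B$ be the ball of radius $u^2$ around the origin. Let $A$ be the event that the unit square at the origin contains an empty site $j$ with $u<\epsilon_j\le u+2w$, and that

$$h\equiv u+3w+1-U\ge0\quad\text{throughout }\mathcal B.$$

A unit square holds a bounded number of sites. Hence Eqs. (12) and (13) give

$$\mathcal N(u)\le Cu^{14}\mathcal M(u)+C\Pr(A).\tag{14}$$

On $A$ we have $h(\mathbf r_j)\le C$. Since $h\ge0$ has bounded second derivatives, also $|\nabla h(\mathbf r_j)|\le C$. By Eq. (9), $|\nabla U|\le C\ln u$ in $\mathcal B$.

We claim that on $A$, apart from samples of total probability $e^{-cu^{2.02}}$, there is a list of hops in $\mathcal B$ with the following properties. The hops use distinct sites, each is longer than 1, and their total length is at most $u^{7/8}$. After they are executed, some site $k$ is occupied and has $\epsilon_k>u-2u^{-1/8}$.

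Set

$$R=u^{1/8},\qquad R'=u^{7/8},\qquad Z=u^{1.01},\qquad K=u^{0.28}.$$

If an occupied site lies at a distance $r\in[R,R']$ from $j$, we move its electron to $j$. This lowers $\epsilon_j$ by $G(r)<2/R$, and the claim holds.

Suppose there is no such site. The mean of $U$ over a ball centered at $\mathbf r_j$ equals $U(\mathbf r_j)$ minus the integral of the enclosed charge against a kernel between $0$ and $1/r$. We take the radius $R'/2$. All the enclosed positive charge lies within $R+a$ of the center, so the mean of $h$ is at most $CR$. Since $h\ge0$ is harmonic away from the clouds, $h\le CR$ at the point of height $R'/4$ above $\mathbf r_j$.

Let $Q$ be the square of side $Z$ centered at the origin. For $1\le z\le K$, consider the half ball of radius $4Z$ standing on the plane of height $z$ above $\mathbf r_j$. Its Poisson kernel, seen from the point just found, is at least $cR'/Z^3$ above $Q$. Therefore the mean of $h$ over $Q$ at height $z$ is at most

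$$CRZ/R'=Cu^{0.26}.$$

By the gradient bound and the symmetry $z\to-z$, the same holds for all $|z|\le K$.

Divide $Q$ into cells of side $K$. Call a cell good if it meets two conditions:

- Its central square of side $K/2$ contains at least $K^2/16$ sites.
- The means of $h$ over the cell, and over its prism $|z|\le K$, are at most $C_1u^{0.26}$.

By property (a) and a union bound over sets of cells, the first condition holds for 95% of the cells, except with probability $e^{-cZ^2}$. By Markov's inequality, the second holds for 95% of them if $C_1$ is large. Hence there are two good cells whose centers are $10K$ apart.

In the prism of a good cell, take a smooth cutoff $0\le\psi\le1$ that equals 1 on the central clouds and has $|\nabla^2\psi|\le C/K^2$. Let $\psi_i$ be its average over cloud $i$. Then $\sum\psi_i\ge K^2/16$, whereas

$$\Big|\sum_iq_i\psi_i\Big|=\frac1{4\pi}\Big|\int h\nabla^2\psi\Big|\le CKu^{0.26}\ll K^2.$$

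So a good cell has at least $cK^2$ occupied sites and $cK^2$ empty ones. It also has a site $k$ with $\epsilon_k\ge u-Cu^{0.26}$, because $h$ varies by at most $C\ln u$ on the disjoint discs of radius $a/2$ around its sites.

Now move $cK^2$ electrons from the second cell to empty sites of the first, including $k$ if it is empty. The electron landing on $k$, if there is one, lowers $\epsilon_k$ by $O(1/K)$. Each of the others raises it by more than $1/(2K)$. The gain $cK$ exceeds $Cu^{0.26}$, and the total length is $CK^3<u^{7/8}$. This proves the claim.

*Probability of the rearrangement.* Give each ordered pair of sites a Poisson clock of rate $e^{-2r/\xi}$, and each ring an independent uniform mark in $[0,1]$. An allowed hop occurs when its clock rings with a mark below $e^{-(\Delta-Ex)/T}$. We run the stationary process for a time $t_0=u^{-5}$.

Distant hops need care, because their effects on a site energy are not absolutely summable as $L\to\infty$. Let $V=U(0,0,\ell)$ with $\ell=u^4$, and let $\delta V$ be its change during the run. We first show that

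$$\Pr(|\delta V|>1/u)\le e^{-u^3}.\tag{15}$$

Represent each executed hop by a line of dipoles, and let $\mathbf d$ be their total density. The change of $U$ at height $\ell$ has Fourier transform $-2\pi i\,e^{-k\ell}\,\mathbf k\cdot\hat{\mathbf d}/k$. The factor $e^{-k\ell}$ is convolution with the Poisson kernel $\mathcal P_\ell$, which has integral 1 and maximum $C/\ell^2$. The multipliers $k_x/k$ and $k_y/k$ are Riesz transforms. For $p\ge2$, their norms on $L^p$ are at most $Cp$ on a torus of any size [15].

Let $\Xi$ be $\ell^2$ times the sum, over all rings, of the integral of $\mathcal P_\ell$ along the corresponding segment. Then $|\mathcal P_\ell*\mathbf d|\le\Xi/\ell^2$ at the origin. A ring of length $r$ contributes $y\le Cr$ to $\Xi$. For small $c$, the logarithm of the mean of $e^{c\Xi}$ in any sample is

$$t_0\sum_{\rm clocks}e^{-2r/\xi}(e^{cy}-1)\le ct_0\sum_{\rm clocks}e^{-r/\xi}y\le Ct_0\ell^2 .$$

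The $p$th-moment norm of $\Xi$ is thus at most $C(t_0\ell^2+p)$. By translation invariance, that of $\delta V$ is at most $Cp(t_0+p/\ell^2)$. For $p=u^3$ this is $C/u^2$, and Markov's inequality gives Eq. (15).

The differences $U-V$ are easier to control. Consider a point of $\mathcal B$ and a hop of length $r$ that starts at a distance $d$ from it. If $r<d/2$, the hop changes $U-V$ there by at most $Cr\min\{d^{-2},\ell d^{-3}\}$. Otherwise the change is at most $C$. Summed over all rings, these bounds have mean at most $Ct_0\ln\ell$.

Condition on a sample and an initial configuration for which the list exists. The list, together with $k$, involves fewer than $u$ sites. With probability at least $1/2$, no unlisted clock rings at these sites, and the above bounds for the unlisted rings add up to less than $1/u$ at each of them.

The listed hops change the field by at most $C\ln u$. Each therefore has $\Delta-Ex\le Cr\ln u$, whatever their order. Independently of the other clocks, all the listed clocks ring exactly once, with marks small enough for acceptance, with probability at least $e^{-Cu^{7/8}\ln u}$.

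Suppose that both events occur and that $|\delta V|\le1/u$. The listed hops change $V$ by less than $1/u$, so the unlisted ones shift $\epsilon_k$ by less than $3/u$. At time $t_0$, site $k$ is occupied and has $\epsilon_k>u-3u^{-1/8}$. By stationarity,

$$e^{-Cu^{7/8}\ln u}\big[\Pr(A)-e^{-cu^{2.02}}\big]\le Cu^4\mathcal M(u-3u^{-1/8})+e^{-u^3}.$$

Together with Eq. (14), this proves Eq. (7).

*Isolated islands.* Equation (8) follows from a rare-region argument in the spirit of Lifshitz [16]. It is the only step that uses $E\ne0$.

Set $D=u\ln^5u$, $b=\ln^2D$ and $\mathbf e_\pm=(1,\pm1)/\sqrt2$. Consider samples with one site within distance 1 of each point $b(k\mathbf e_++l\mathbf e_-)$, for integers $|k|,|l|\le D/b$, and no other site within $10D$ of the origin. By property (b), they have probability at least $e^{-CD^2}$.

Fix such a sample and write $U=U_{\rm in}+U_{\rm out}$, where $U_{\rm in}$ is due to the island. Call a configuration quiet if $|\nabla U_{\rm out}|\le E/10$ within $2D$ of the origin. The island charges contribute at most $Cr\ln D/b^2$ to the energy of an internal hop of length $r$. In a quiet configuration, therefore, $|\Delta|\le Er/8$. A nearest-neighbor hop then has $\Delta-Ex\le-Eb/2$ if it goes forward, along $\mathbf e_\pm$, and $\Delta-Ex\ge Eb/2$ if it goes backward.

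The mean rate of change of $\sum_{\rm island}x_in_i$ vanishes. We measure its terms in units of $be^{-2b/\xi}$:

- An available forward hop in a quiet configuration contributes at least $c$.
- Backward hops contribute at most $CD^2$ in absolute value, and at most $CD^2e^{-Eb/2T}$ in a quiet configuration.
- All other hops are longer than $\sqrt2b-2$ and contribute at most $CD^5e^{-cb}$ in absolute value.

Hence

$$\Pr(\text{quiet, with a forward hop available})\le CD^2\Pr(\text{not quiet})+CD^5e^{-cb}.$$

The last term tends to zero. So, with probability at least $D^{-3}$, the configuration either is not quiet or admits no forward hop.

In the first case, the gradient estimate for the harmonic function $U_{\rm out}$ gives $|U_{\rm out}|\ge cD$ somewhere within $3D$ of the origin. Since $|U_{\rm in}|\le CD/b^2$, the same holds for $U$.

In the second case, either the central site is occupied and the quadrant $k,l\ge0$ is full, or it is empty and so is the quadrant $k,l\le0$. A cutoff $\psi$ of size $D$ on that quadrant gives

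$$cD^2/b^2\le\Big|\int U\nabla^2\psi\Big|\le CD\max|U|.$$

In both cases $\max|U|\ge cD/\ln^4D>u+w+1$ in the ball of radius $3D$. By the symmetry of Sec. II, with probability at least $e^{-CD^2}$ this ball contains a site and a point with $U>u+w+1$. Then either $U$ crosses level $u+w$ in the ball, or the site has $\epsilon_i>u$. By Eq. (13),

$$e^{-CD^2}\le CD^7\mathcal M(u)+CD^2\mathcal N(u).$$

Since $\mathcal M\le\mathcal N$, this proves Eq. (8), and with it Eq. (6).

## IV. Effective temperature

We now turn to energies of order $T$. In Refs. [9,17], $T_{\rm eff}$ is measured from the mean density $\nu(\Delta)$ of electron-hole excitations of energy $\Delta$ and length above a cutoff $r_0$. The ratio

$$F(\Delta)=\frac{\nu(-\Delta)}{\nu(\Delta)+\nu(-\Delta)}$$

is compared with $f(\Delta/T_{\rm eff})$, where $f(s)=1/(1+e^s)$.

We fix any size $L\ge L_0(W)$ and any $r_0<L/2$, and take the limit

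$$T\to0,\qquad\theta=T/\xi\ \text{ and }\ \kappa=E/T\ \text{ fixed}.\tag{16}$$

Then $T_0/T\to\infty$, while the Efros-Shklovskii hopping length, proportional to $\theta^{-1/2}$, stays constant. Small $\theta$ corresponds to variable range hopping, and $\kappa\sim1$ to the fields of Ref. [9]. From now on, constants may depend on $N$, $W$, $r_0$, $\theta$ and $\kappa$.

Our second result is that, *in this limit and at fixed $\Delta/T$,*

$$F(\Delta)\to\Big\langle f\Big(\frac{\Delta-EX}{T}\Big)\Big\rangle_0,\qquad\langle X^2\rangle_0\ge\frac{r_0^2}{2},\tag{17}$$

*where the displacement $X$, defined below, has a bounded symmetric distribution that does not depend on $\kappa$.*

The derivation starts from the graph whose vertices are the configurations and whose edges are the hops. By Kirchhoff's theorem [18], $\pi(n)\propto\sum_{\mathcal T}\Omega_{\mathcal T}(n)$. The sum runs over spanning trees, and $\Omega_{\mathcal T}(n)$ is the product of the rates of the edges of $\mathcal T$, directed toward $n$. Its use at low temperature, where a minimal tree dominates, is known for general Markov processes [19,20]. Our task is to carry out the disorder average for the Coulomb glass.

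Let $X_{\mathcal T}(n)$ be the sum of the displacements $x$ along the path of $\mathcal T$ from a reference configuration to $n$. Moving the root across an edge multiplies $\Omega_{\mathcal T}$ by $e^{-(\Delta-Ex)/T}$. So, as a function of $n$,

$$\Omega_{\mathcal T}(n)\propto e^{-H(n)/T+\kappa X_{\mathcal T}(n)}.\tag{18}$$

As $X_{\mathcal T}$ is bounded, all samples satisfy

$$\pi(n')/\pi(n)\le Ce^{-[H(n')-H(n)]/T}.\tag{19}$$

Assign to each edge the barrier $B_e=2\theta r_e+H_e$, where $H_e$ is the higher energy of its two ends. The rate out of $n$ along $e$ is $\exp\{[H(n)-B_e]/T+O(1)\}$. In a directed tree, every vertex except the root is left exactly once. For a given root, the weights of the trees are therefore proportional to $\exp\{-\sum_{e\in\mathcal T}B_e/T+O(1)\}$.

If the barriers are distinct, a unique tree $\mathcal T_*$ minimizes this sum. Writing $X_*$ for its displacement, we get

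$$\frac{\pi(n')}{\pi(n)}=e^{-[H(n')-H(n)]/T+\kappa[X_*(n')-X_*(n)]}\,[1+o(1)],\tag{20}$$

uniformly in a neighborhood of the given $\phi_i$.

We need distinct barriers for almost every sample, and also almost everywhere on the surface where two configurations $n,n'$ are degenerate ground states. A third ground state occurs only on a null subset of that surface. Equality of the barriers of two edges with upper ends $m,m'$ is a linear condition on the $\phi_i$, with normal $m-m'$. It too has measure zero on the surface, unless $m=m'$ or, after relabeling, $m-m'=n-n'$.

If $m=m'$, the two hops have equal lengths, so for generic positions they coincide. If $m-m'=n-n'$, the condition becomes

$$\sum_{i\ne p}(n_i-n_i')(m_p-n_p)\,G(\mathbf r_i-\mathbf r_p)+2\theta(r_e-r_{e'})=0.$$

For $m\ne n$ the left side is analytic in the positions, once the periodic images are fixed, and it has Coulomb singularities. It therefore vanishes only on a null set. For $m=n$, both edges have a ground state as their upper end, so both are the edge joining $n$ and $n'$. This establishes the required uniqueness.

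To compute $\nu(Ts)$, we sum over configurations $n$ and hops $i\to j$ longer than $r_0$, leading to $n'$. The condition $H(n')-H(n)=Ts$ fixes $\phi_j$, and it remains to average $\pi(n)\le1$ over the other variables. As $T\to0$ we approach the surface $H(n')=H(n)$. By Eq. (19), $\pi(n)\to0$ unless $n$ and $n'$ are the ground states there. In that case Eq. (20) gives

$$\pi(n)\to f(\kappa X-s),\qquad X=X_*(n')-X_*(n).$$

Weight these ordered pairs of ground states by the disorder measure times $\delta(H(n')-H(n))$. Let $\nu_0$ be the total weight and $\langle\cdot\rangle_0$ the normalized average. Dominated convergence gives $\nu(Ts)\to\nu_0\langle f(\kappa X-s)\rangle_0$. Exchanging $n$ and $n'$ preserves the weight and reverses $X$. Hence $\nu(Ts)+\nu(-Ts)\to\nu_0$, which gives the first part of Eq. (17) provided $\nu_0>0$.

The displacement along any path equals the direct displacement $x$ modulo $L$, and $|x|\le L/2$. Thus $|X|\ge|x|$. The symmetry of the square gives $\langle x^2\rangle_0=\langle r^2\rangle_0/2$, which proves the second part.

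To show that $\nu_0>0$, place two sites with $\phi=0$ on the line $y=0$, more than $r_0$ apart. Place the others mirror symmetrically in the strips $L/8<|y|<3L/8$. Among the charge patterns of the strips that are odd under reflection, let $q^0$ have the lowest Coulomb energy, and choose $\phi_i=-Wq^0_i/2$.

The Coulomb energy of any pattern is the mean energy of the odd extensions of its two halves, plus half the interaction of a charge distribution $v$ with its own mirror image. Here $v$ is the upper half plus the reflected lower half. This interaction is nonnegative for neutral $v$, because the Neumann energy exceeds the Dirichlet energy. In our case $v$ has charge $0$ or $\pm1$, and all couplings across the empty bands are $O(1/L)$. Changing $k$ charges of $q^0$ therefore costs at least $k(W/4-C/L)>0$, with $C$ an absolute constant.

The two ground states thus differ by a hop between the two sites on the line. The gap to all other configurations survives small changes of the sample, so $\nu_0>0$. This completes the derivation of Eq. (17).

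We assign a temperature to the limiting curve through $\int_0^\infty\Delta F\,d\Delta=\pi^2T_{\rm eff}^2/12$, which is exact for an FD function. By Eq. (17), $-dF/d\Delta$ is the density of the sum of $EX$ and an independent logistic variable of variance $\pi^2T^2/3$. The integral is one quarter of the total variance, so

$$T_{\rm eff}^2=T^2+\frac3{\pi^2}E^2\langle X^2\rangle_0\ \ge\ T^2+\frac{3}{2\pi^2}E^2r_0^2 .\tag{21}$$

The relative broadening stays finite although $E\xi/T\to0$, and its lower bound grows with the cutoff.

The curve (17) is not an FD function, since its tail is $e^{-\Delta/T}\langle e^{\kappa X}\rangle_0$ with $\langle e^{\kappa X}\rangle_0>1$. It is nevertheless hard to distinguish from one. To first order in $T_{\rm eff}/T-1$, with $s=\Delta/T$,

$$F-f(\Delta/T_{\rm eff})=\Big(\frac{T_{\rm eff}}T-1\Big)f(s)f(-s)\Big(\frac{\pi^2}3\tanh\frac s2-s\Big).$$

The function of $s$ has a maximum of about $0.1$. An apparent heating of 10% thus leaves a misfit of about $0.01$.

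We next compare $T_{\rm eff}$ with the fluctuation-dissipation temperature. Let $\mathcal O=\sum\varphi_in_i$, with distinct fixed $\varphi_i$. Let $\mathcal C(t)$ be its autocorrelation, and $\chi(t)$ its linear response to a term $-\lambda\mathcal O$ added to $H$ at time zero. With a bar for the disorder average, *in the limit (16)*

$$\overline{\sup_{t\ge0}|T\chi(t)-\mathcal C(0)+\mathcal C(t)|}=o(T),\qquad\overline{\mathcal C(0)-\mathcal C(\infty)}\ge cT.\tag{22}$$

The whole normalized plot of response against correlation therefore tends to the equilibrium line at the bath temperature.

To prove this, let $\mathcal O_t(n)$ be the mean of $\mathcal O$ at time $t$, starting from $n$. Differentiating the stationarity condition gives Agarwal's formula [21],

$$\chi(t)=\sum_n\partial_\lambda\pi(n)\,[\mathcal O(n)-\mathcal O_t(n)].$$

By Eq. (18), $T\partial_\lambda\ln\Omega_{\mathcal T}(n)=\mathcal O(n)+\eta_{\mathcal T}$, where $\eta_{\mathcal T}$ is bounded and independent of $n$. Let $\eta(n)$ be the mean of $\eta_{\mathcal T}$ with weights $\Omega_{\mathcal T}(n)$. Then $T\partial_\lambda\ln\pi$ equals $\mathcal O+\eta$ minus its stationary mean. The term with $\mathcal O$ gives exactly $\mathcal C(0)-\mathcal C(t)$. For all $t$, the remainder is bounded by

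$$C\sum_{n\ne n'}\pi(n)\pi(n')\,|\eta(n)-\eta(n')|.$$

In the average of each term we replace one $\phi_j$ by $s=[H(n')-H(n)]/T$, which produces a factor $T$. By Eq. (19), the integrand is at most $Ce^{-|s|}$. It tends to zero almost everywhere: either $n,n'$ are not ground states, or one tree dominates and $\eta(n)-\eta(n')\to0$. This proves the first relation. The second follows from $\nu_0>0$ by the same substitution in

$$\mathcal C(0)-\mathcal C(\infty)=\tfrac12\sum_{n,n'}\pi(n)\pi(n')[\mathcal O(n)-\mathcal O(n')]^2 .$$

## V. Nonlinear conductivity

The minimal tree also determines the current. Consider a generic sample, with distinct energies and barriers and ground-state energy $H_0$. Orient each edge toward higher energy, and let $\Lambda_e$ be its displacement $x_e$ minus the change of $X_*$ along it. If all $\Lambda_e$ vanish, the sample carries no current.

Otherwise, take the edge of lowest barrier among those with $\Lambda_e\ne0$. Let $B$ be that barrier and $\Lambda$ its value of $\Lambda_e$. Let $X_c$ be the value of $X_*$ at its upper end, measured from the ground state. *In the limit (16),*

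$$\sigma(T,E)=\frac{\Lambda^2}{L^2T}\,e^{-\zeta(\theta)/\xi}\,e^{\kappa X_c}\,\frac{e^{\kappa\Lambda}-1}{\kappa\Lambda}\,[1+o(1)],\qquad\zeta=\frac{B-H_0}\theta .\tag{23}$$

To derive this, let $J_e^\pm$ be the stationary fluxes up and down edge $e$. The mean of $X_*$ is constant in time, so

$$L^2\sigma E=\sum_e(J_e^+-J_e^-)\,x_e=\sum_e(J_e^+-J_e^-)\,\Lambda_e .$$

Equation (20) gives $J_e^+/J_e^-\to e^{\kappa\Lambda_e}$, and shows that $J_e^-$ is of order $e^{-(B_e-H_0)/T}$. The selected edge therefore dominates. Its flux is $J^-\simeq e^{-(B-H_0)/T+\kappa X_c}$, which yields Eq. (23). For small $T$ the rates are analytic in $\kappa$, and the errors are uniform on bounded complex sets. The formula thus holds at $\kappa=0$ as well.

The exponent has a percolation form, as in the noninteracting theory [22]:

$$\zeta(\theta)=\min_{\rm loops}\ \max_{e\in{\rm loop}}\Big[2r_e+\frac{H_e-H_0}\theta\Big].\tag{24}$$

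The minimum is over closed paths in configuration space with nonzero total displacement along the field. Indeed, every such loop contains an edge with $\Lambda_e\ne0$. The selected edge closes one such loop through $\mathcal T_*$, and by minimality of the tree it has the highest barrier on that loop.

Since $H_e>H_0$ for every edge, $\zeta$ is strictly decreasing. At the same $\xi$, we obtain

$$\ln\frac{\sigma(T_{\rm eff},0)}{\sigma(T,E)}=\frac{\zeta(\theta)-\zeta(\theta T_{\rm eff}/T)}{\xi}+O(1)\to+\infty .\tag{25}$$

Equation (2) thus overestimates the conductivity by a factor exponential in $(T_0/T)^{1/2}$. The field enters Eq. (23) only through $E/T$ times a length, as in field-effect models. This agrees with the experimental trend at large $T_0/T$ [6].

## VI. Dissipated power

Combining $P=\sigma E^2$ with Eq. (21), we find in the limit (16)

$$P=\frac{\pi^2\,\sigma(T,E)}{3\langle X^2\rangle_0}\,(T_{\rm eff}^2-T^2).\tag{26}$$

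The factor with $\alpha=2$ comes from the addition of variances. Its coefficient is not a power of the temperature. To see this, compare two values of $\theta$ at the same $\xi$ and $\kappa$. By Eqs. (23) and (24), the ratio of the powers diverges exponentially as $\xi\to0$. Equation (3) would keep it finite for any $\alpha$, $\beta$ and $c(\xi)$.

The level shifts responsible for Eq. (17) are also constrained at every size and temperature. For an edge from $n$ to $n'$, let $\Pi_e=\pi(n)+\pi(n')$ and $y_e=\pi(n')/\Pi_e$. Then

$$\frac1N\sum_ee^{-2r_e/\xi}\,\Pi_e\Big[y_e-f\Big(\frac{\Delta_e-Ex_e}T\Big)\Big]^2\le\frac P{2T}.\tag{27}$$

This follows from the entropy production formula [18],

$$\frac{NP}T=\sum_e(J_e^+-J_e^-)\ln\frac{J_e^+}{J_e^-}\ge2\sum_e\frac{(J_e^+-J_e^-)^2}{J_e^++J_e^-}.$$

By Eq. (5), the denominator is at most $e^{-2r_e/\xi}\Pi_e$, while $|J_e^+-J_e^-|\ge e^{-2r_e/\xi}\Pi_e|y_e-f|$. In this mean-square sense, excitations much shorter than $(\xi/2)\ln(T/P)$ stay at the bath temperature, with their levels shifted by $Ex$.

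The simulations of Ref. [9] are far from the limit (16), so a comparison can only be indicative. Their values $T_{\rm eff}=0.112$ and $0.136$, for $T=0.1$ and $E=0.05$ and $0.1$, give $(T_{\rm eff}^2-T^2)/E^2=1.02$ and $0.85$. The quadratic law is roughly obeyed, but its coefficient is much smaller than Eq. (21) requires for $r_0=10$. If the form of Eq. (26) persists there, the fitted $\beta-\alpha=3.27$ may reflect the logarithmic slope $\frac12(T_0/T)^{1/2}$ of Eq. (1). At $T=0.1$ this slope is $3.3$ and $2.6$ for their two localization lengths. We have not proved this interpretation.

## VII. Conclusions

The hot-electron description of a driven two-dimensional Coulomb glass becomes exact in neither of the two limits examined. In the thermodynamic limit, any nonzero field produces an occupation incompatible with every FD function, Eq. (6).

For $T_0/T\to\infty$ at fixed size, we obtained the distribution of excitations, the fluctuation-dissipation relation and the nonlinear conductivity. The distribution resembles a hot FD function, but it results from level shifts at the bath temperature. Its width obeys Eq. (21) and differs from the fluctuation-dissipation temperature. Both relations used to predict a bistability, Eqs. (2) and (3), fail in this limit.

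These results leave room for the FD function as a good fit at moderate $T_0/T$. Equation (6) concerns high energies and rests on rare regions, so it does not measure the misfit inside the Coulomb gap. In the limit (16), a single transition controls the current. The occupation inside the gap of a self-averaging sample is constrained by Eq. (27), but its exact form remains open.
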